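\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:} }{\hfill$\Box$\medskip}

\newcommand{\w}{\omega}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of non-reconstruction\\ for the hardcore model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the hardcore model on the $k$-regular tree has
non-reconstruction when
\[
\lambda < \Big(\frac e2-o(1)\Big)\ln^2 k .
\]
This contains the theorem of Bhatnagar, Sly and Tetali, whose bound is of order
$\ln^2k/\ln\ln k$, and is within a factor $2+o(1)$ of the known bound for
reconstruction. The proof consists of two applications of the Cauchy--Schwarz
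inequality to the limiting likelihood ratio at the root.
\end{abstract}

\section{Introduction}

A Markov model on a tree passes a spin from the root to its descendants through
independent noisy channels. The reconstruction problem is to decide whether
distant generations retain information about that spin. For the hardcore model
the answer is tied to the structure of large independent sets in sparse random
graphs and to the problem of sampling them~\cite{BST16,GZ}.

On the $k$-regular tree with fugacity $\lambda$, Brightwell and
Winkler~\cite{BW} proved reconstruction for $\lambda>(e+o(1))\ln^2k$. In the
other direction, Bhatnagar, Sly and Tetali~\cite{BST10,BST16}, improving on
Martin~\cite{Mar}, proved non-reconstruction for
\begin{equation}\label{e:BST}
\lambda<\frac{(\ln 2-o(1))\ln^2k}{2\ln\ln k}.
\end{equation}
These are still the bounds quoted in the recent work~\cite{GZ}. We give a
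simpler proof of~(\ref{e:BST}), which also removes the factor $\ln\ln k$ and so
determines the order of the threshold.

\begin{maintheorem}\label{t:main}
There is an absolute constant $C$ such that, for all large $k$, non-reconstruction
holds for the hardcore model on the $k$-regular tree whenever
\[
0<\lambda<\Big(\frac e2-\frac{C\ln\ln k}{\ln k}\Big)\ln^2k .
\]
\end{maintheorem}

\subsection{The Hardcore Model}

On a finite graph, the hardcore model gives an independent set $I$ probability
proportional to $\lambda^{|I|}$. We write $\sigma_v=1$ if $v\in I$ and
$\sigma_v=0$ otherwise. On the $k$-regular tree we study the translation
invariant Gibbs measure given by the following Markov model. Put $d=k-1$ and let
$\w>0$ be the solution of
\[
\lambda=\w(1+\w)^d .
\]
The root $\rho$ has spin $1$ with probability $\pi_1=\w/(1+2\w)$. Given the spin
of a vertex, its children receive independent spins. A child of a $1$ is always
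$0$, and a child of a $0$ is $1$ with probability $\w/(1+\w)$. The same rules
define a model on the $d$-ary tree, in which every vertex has $d$ children.

We write $\p,\E$ for probability and expectation in the model, and $\p^s,\E^s$
when we condition on $\sigma_\rho=s$. The set of vertices at depth $n$ is $L(n)$,
and $\sigma(L(n))$ is the configuration on it.

Since $\lambda\le\w e^{k\w}$, Theorem~\ref{t:main} gives non-reconstruction when
\begin{equation}\label{e:omega}
\w\le\frac1k\big[\ln k+\ln\ln k+1-\ln2-o(1)\big].
\end{equation}

\subsection{The reconstruction problem}

The model has \emph{non-reconstruction} if
\[
\p[\sigma_\rho=1\mid\sigma(L(n))]\to\pi_1
\]
in probability as $n\to\infty$, and has \emph{reconstruction} if this fails. By a
result of Mossel~\cite{Mossel}, a single threshold $\lambda_R(k)$ separates the
two regimes, although our proof does not use this. Theorem~\ref{t:main}
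and~\cite{BW} together give
\[
\frac e2-o(1)\le\frac{\lambda_R(k)}{\ln^2k}\le e+o(1).
\]

\subsection{Related Work}

The argument of~\cite{BST10,BST16} has two stages. An explicit analysis of the
posterior on a tree of depth~3, combined with a Chernoff bound, shows that much
of the information about the root is lost. A recursion for the second moment of
the magnetization, built by adding edges and merging trees as in Borgs, Chayes,
Mossel and Roch~\cite{BCMR}, then shows that the remainder decays. As explained
in~\cite{BST16}, the factor $\ln\ln k$ is the price of stopping at depth~3.

For colourings with $q$ colours, Sly~\cite{Sly} proved non-reconstruction up to
degree $q[\ln q+\ln\ln q+1-\ln2-o(1)]$ by a two-stage argument that relies on the
symmetry between colours. The bound~(\ref{e:omega}) is the hardcore analogue,
with the same constant. We do not claim that this constant is optimal.

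Our starting point is standard. Recursions for the likelihood ratio were used for
this model in~\cite{BW,Mar}. The description of reconstruction by a
distributional fixed point appears in M\'ezard and Montanari~\cite{MM}, and
versions of the change of measure in Lemma~\ref{l:basic} are used
in~\cite{BCMR,Sly,BST10}. From~\cite{Sly,BST10} we also keep the idea of treating
weak and strong information separately.

The new step is a choice of weight in the Cauchy--Schwarz inequality. Let $R$ be
the limiting likelihood ratio at the root, suitably scaled, and let $R_i$ be the
same quantity at the $i$th child. For any bounded function $S$ of the $R_i$,
\begin{equation}\label{e:CS}
\big(\E^1[S]\big)^2\le\E^1\Big[\frac1{1+R}\Big]\;\E^1\big[S^2(1+R)\big].
\end{equation}
Taking $S=1$ shows that, near the threshold, reconstruction forces
$\E^1[1/(1+R)]$ to be small. Taking $S=\sum_iR_i$ shows that it cannot be small
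unless $\lambda$ is at least about $\frac e2\ln^2k$. The second weight emphasizes
the event that some child appears to be occupied, and its moments are easy to
compute because $R$ is a product over the children. These two computations
replace both the depth~3 analysis and the magnetization recursion.

\subsubsection*{Independent Sets in Random Regular Graphs}

For large $k$, the reconstruction threshold of the random $k$-regular graph
equals that of the tree~\cite{BST16}, and Galanis and Zhang~\cite{GZ} give a
polynomial time approximate sampler for the hardcore model on this graph at every
$\lambda<\lambda_R(k)$. By Theorem~\ref{t:main}, non-reconstruction on the graph
and the guarantee for their sampler both extend to $\lambda<(e/2-o(1))\ln^2k$.

\section{Proof of Theorem~\ref{t:main}}

We work on the $d$-ary tree, returning to the $k$-regular tree in part $c)$ of
Lemma~\ref{l:basic}. Let $\mu_n^s$ be the law of $\sigma(L(n))$ under $\p^s$.
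Split a configuration $A$ on $L(n+1)$ into its parts $A_1,\dots,A_d$ below the
children of the root. Then
\begin{equation}\label{e:laws}
\mu^1_{n+1}(A)=\prod_{i=1}^d\mu^0_n(A_i),\qquad
\mu^0_{n+1}(A)=\prod_{i=1}^d\frac{\mu^0_n(A_i)+\w\mu^1_n(A_i)}{1+\w}.
\end{equation}
In particular $\w\mu_n^1\le\lambda\mu_n^0$ for $n\ge1$, so the scaled likelihood
ratio
\[
R(n)=\w\,\frac{\mu_n^1(\sigma(L(n)))}{\mu_n^0(\sigma(L(n)))}
\]
is almost surely well defined and lies in $[0,\lambda]$. By Bayes' rule and the
Markov property,
\[
\frac{R(n)}{1+\w+R(n)}=\p[\sigma_\rho=1\mid\sigma(L(n))]
=\p[\sigma_\rho=1\mid\sigma(L(j)),\ j\ge n].
\]
The right side is a backward martingale and so converges almost surely. Hence
$R(n)$ converges to a limit $R\in[0,\lambda]$, almost surely under both $\p^0$
and $\p^1$. Define $R_i(n)$ and $R_i$ in the same way from the subtree of the
$i$th child, and set
\[
m=\E^1[R],\qquad y=\E^1\Big[\frac1{1+R}\Big],\qquad z=1-\w y,\qquad D=d\w .
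\]

\begin{lemma}\label{l:basic}
The limit $R$ has the following properties.
\begin{enumerate}[a)]
\item Almost surely $R=\lambda\prod_{i=1}^d(1+R_i)^{-1}$. Under $\p^1$ the $R_i$
are independent, and each has the law that $R$ has under $\p^0$.
\item For every continuous $f$ on $[0,\lambda]$ we have
$\E^1[R_if(R_i)]=\w\,\E^1[f(R)]$.
\item If there is reconstruction on the $k$-regular tree, then $m>\w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing the two equations in~(\ref{e:laws}) gives
$R(n+1)=\lambda\prod_i(1+R_i(n))^{-1}$, and we let $n\to\infty$. Under $\p^1$ all
children of the root have spin $0$ and their subtrees are independent. This
proves $a)$.

By the definition of $R(n)$ we have $\E^0[R(n)f(R(n))]=\w\,\E^1[f(R(n))]$.
Bounded convergence and $a)$ give $b)$.

For $c)$, suppose that $m\le\w$. By $b)$, under $\p^1$ the variable $R_i$ has
mean $\w$ and variance $\w m-\w^2\le0$. So $R=\w$ almost surely under $\p^0$, and
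by $b)$ with $f(r)=|r-\w|$ the same is true under $\p^1$. The root of the
$k$-regular tree has $k$ children, each the root of a $d$-ary tree. As
in~(\ref{e:laws}), its likelihood ratio given level $n+1$ is
$\prod_{i=1}^k\frac{1+\w}{1+R_i(n)}$. This tends to $1$ almost surely, so the
posterior tends to $\pi_1$ and there is non-reconstruction.
\end{proof}

Taking $f(r)=1$, $f(r)=r$ and $f(r)=1/(1+r)$ in part $b)$ gives
\begin{equation}\label{e:moments}
\E^1[R_i]=\w,\quad \E^1[R_i^2]=\w m,\quad
\E^1\Big[\frac{R_i}{1+R_i}\Big]=\w y,\quad \E^1\Big[\frac1{1+R_i}\Big]=z .
\end{equation}
Thus $0<z\le1$, and by part $a)$,
\begin{equation}\label{e:m}
m=\lambda z^d\le\lambda e^{-Dy}.
\end{equation}
We now apply~(\ref{e:CS}) with each of the two weights.

\begin{proposition}\label{p:two}
With the notation above:
\begin{enumerate}[a)]
\item If $m>\w$, then $e^{Dy}\le D\lambda$.
\item For every $\lambda>0$,
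\[
z^2(1-y)\le\frac{2\lambda}{D^2}\Big(\frac1e+\frac1D\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $a)$, let $z_0=1/(1+\w)$. Then $\lambda z_0^d=\w<m=\lambda z^d$, so $z_0<z$.
With $S=1$, inequality~(\ref{e:CS}) reads $y\ge1/(1+m)$, and therefore
\[
z-z_0=\w\Big(\frac1{1+\w}-y\Big)\le\frac{\w(m-\w)}{(1+\w)(1+m)}\le\w z(m-\w).
\]
It follows that
\[
m-\w=\lambda(z^d-z_0^d)\le d\lambda z^{d-1}(z-z_0)\le Dm(m-\w).
\]
Hence $Dm\ge1$, and $a)$ follows from~(\ref{e:m}).

For $b)$, let $S=\sum_{i=1}^dR_i$. By~(\ref{e:moments}) and independence,
\[
\E^1[S]=D,\qquad \E^1[S^2]\le Dm+D^2 .
\]
The product formula for $R$ gives, for $i\ne j$,
\[
\E^1[R_i^2R]=\lambda z^{d-1}\,\E^1\Big[\frac{R_i^2}{1+R_i}\Big]\le\frac{m\w}{z},
\qquad
\E^1[R_iR_jR]=\lambda z^{d-2}(\w y)^2=\frac{m\w^2y^2}{z^2}.
\]
Summing these and substituting in~(\ref{e:CS}), we get
\[
D^2\le y\Big(D^2+Dm+\frac{Dm}{z}+\frac{D^2my^2}{z^2}\Big).
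\]
Rearrange, using $z\le1$ and then~(\ref{e:m}). With $t=Dy$ this yields
\[
z^2(1-y)\le m\Big(\frac{2y}{D}+y^3\Big)
\le\frac{\lambda}{D^2}\Big(2te^{-t}+\frac{t^3e^{-t}}{D}\Big).
\]
Since $te^{-t}\le1/e$ and $t^3e^{-t}\le27/e^3<2$, this proves $b)$.
\end{proof}

To finish, let $k$ be large and suppose that there is reconstruction on the
$k$-regular tree at some $\lambda\le2\ln^2k$. All implied constants below are
absolute. By part $c)$ of Lemma~\ref{l:basic} and part $a)$ of
Proposition~\ref{p:two},
\[
1\le e^{Dy}\le D\lambda\le D\w e^{D}=\frac{D^2e^D}{d}.
\]
Comparing the two ends gives $D\ge\ln d-2\ln\ln d$. In particular
$\lambda\le3D^2$, so the second inequality in the display gives
\[
y\le\frac{\ln(3D^3)}{D}=O\Big(\frac{\ln\ln k}{\ln k}\Big).
\]
Also $\w<1$, because $\lambda<2^d$, and so $z\ge1-y$. Part $b)$ of
Proposition~\ref{p:two} now shows that
\[
\lambda\ge\frac e2\cdot\frac{(1-y)^3}{1+e/D}\,D^2
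\ge\Big(\frac e2-O\Big(\frac{\ln\ln k}{\ln k}\Big)\Big)\ln^2k .
\]
As $e/2<2$, reconstruction is impossible at every smaller fugacity, which is
Theorem~\ref{t:main}. \hfill$\Box$

\end{document}
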